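\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{question}[defn]{Question}
\newcommand{\lk}{\operatorname{lk}}
\numberwithin{equation}{section}

\title[Weakly successively almost positive links]{A weakly successively almost positive link need not be successively almost positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A link diagram is weakly successively almost positive when one overarc passes through all of its negative crossings.
It is successively almost positive when these crossings are also consecutive on that overarc.
The links in both classes behave much like positive links, and Ito and Stoimenow asked whether the two classes of links are different.
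We show that they are.
Our obstruction uses only linking numbers, and it bounds the number of arcs of consecutive negative overcrossings in every diagram of the examples.
Consequently, this number is unbounded on weakly successively almost positive links, and the examples are not even concordant or link-homotopic to successively almost positive links.
\end{abstract}
\maketitle

\section{Introduction}
All links in this paper are oriented.
A link is called {\it $k$-almost positive} when $k$ is the least number of negative crossings among its diagrams.
The cases $k=0$ and $k=1$ are the {\it positive} and the {\it almost positive} links, and much is known about them.
Their Conway polynomials have nonnegative coefficients by Cromwell \cite{cromwell}, their signatures were studied by Przytycki and Taniyama \cite{PT}, and Feller, Lewark and Lobb \cite{FLL} showed that almost positive links, like positive ones, are strongly quasipositive.

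Since every link is $k$-almost positive for some $k$, such results can extend to large $k$ only if the position of the negative crossings is restricted.
A diagram is {\it successively almost positive} if its negative crossings, if there are any, appear consecutively along a single overarc.
It is {\it weakly successively almost positive} if they appear along a single overarc, possibly with positive crossings between them.
A link is given either name when it has such a diagram.
Ito \cite{ito} extended many properties of almost positive links to the first class.
Ito and Stoimenow \cite{IS} treated both classes, and proved results on their polynomial invariants, signatures, genera and fiberedness.

The second class contains the first.
In \cite[Section~12]{IS}, Ito and Stoimenow ask whether some weakly successively almost positive link fails to be successively almost positive.
A difficulty is that a successively almost positive diagram may have any number of negative crossings, so that a lower bound for this number does not help.

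Our main result answers their question.

\begin{thm}\label{main}
For every integer $n\geq 1$, there is a non-split link $L_n$ with $13n+2$ components which is weakly successively almost positive and $n$-almost positive.
If $n\geq 3$, then $L_n$ is not successively almost positive.
\end{thm}

We actually prove a quantitative statement (Theorem~\ref{main2}).
A {\it negative run} of a diagram $D$ is an arc on a component of the link which meets only negative crossings, and is the upper strand each time it meets one.
Let $\rho(D)$ be the least number of negative runs that together pass through all negative crossings of $D$.
Thus $D$ is successively almost positive exactly when $\rho(D)\leq 1$.
Let $\rho(L)$ be the minimum of $\rho(D)$ over the diagrams of $L$.
We show that
\[
\rho(L)\geq \sqrt{2n+4}-2
\]
for every link $L$ with the same linking numbers as $L_n$.
This has the following consequences.

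\begin{cor}\label{cor1}
For every $r\geq 1$, there is a weakly successively almost positive link which is neither concordant nor link-homotopic to any link $L$ with $\rho(L)\leq r$.
For $r=1$, the link $L_3$ is an example.
\end{cor}

\begin{cor}\label{cor2}
For every $n\geq 1$, the link $L_n$ is neither concordant nor link-homotopic to a $k$-almost positive link with $k<n$.
In particular, the almost positive link $L_1$ is not concordant to a positive link.
\end{cor}

Concordance may be understood in either the smooth or the topological sense.

The proof rests on a planarity argument.
If two components of a diagram have no negative crossing between them, their linking number tells us whether their projections meet.
On the other hand, not every intersection pattern can be realized by curves in the plane.
Sinden \cite{sinden} and Ehrlich, Even and Tarjan \cite{EET} obtained forbidden patterns by subdividing the edges of a nonplanar graph, and we borrow this device.
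We apply it to $K_{3,3}$ with one edge deleted.
The result is a ring of components that a further component is forced to cross, and each passage through the ring contains crossings in both directions.
Three such rings in a row force two negative crossings that cannot lie on one negative run.

The method needs many components, and it leaves open the following special case of the question of Ito and Stoimenow.

\begin{question}\label{knots}
Is every weakly successively almost positive knot successively almost positive?
\end{question}

Section~\ref{prelim} collects the facts on linking numbers and plane curves that we use.
Section~\ref{section_main} contains the construction of $L_n$ and the proofs of Theorem~\ref{main} and Corollaries~\ref{cor1} and \ref{cor2}.

\section{Linking numbers and plane curves}\label{prelim}
Let $D$ be a diagram in $\mathbf{R}^2$ of a link $L$.
For a component $C$ of $L$, we write $|C|\subset\mathbf{R}^2$ for its projection, which is a closed curve and may have self-intersections.
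For a set $S$ of components, $|S|$ is the union of their projections.

Let $C$ and $C'$ be distinct components.
The linking number $\lk(C,C')$ is the sum of the signs of the crossings where $C$ passes under $C'$.
It is also the sum of the signs of those where $C$ passes over $C'$.
Hence we have the following.
\begin{enumerate}
\item[(L1)] If $\lk(C,C')\neq 0$, then $|C|$ and $|C'|$ intersect.
\item[(L2)] If there is no negative crossing between $C$ and $C'$, then each of them passes under the other exactly $\lk(C,C')$ times. In particular, $|C|$ and $|C'|$ are then disjoint if $\lk(C,C')=0$.
\end{enumerate}

We use the nonplanarity of the complete bipartite graph $K_{3,3}$ in the following classical form, due to van Kampen, Hanani and Tutte.

\begin{thm}[\cite{vankampen}, \cite{hanani}, \cite{tutte}]\label{HT}
For every continuous map $K_{3,3}\to\mathbf{R}^2$, there are two edges with no common vertex whose images intersect.
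\end{thm}

The next elementary observation is what converts planarity into information on signs.

\begin{prop}\label{key}
Let $K$ and $C$ be distinct components of $L$, and let $\gamma$ be an arc of $K$ whose endpoints project into the same connected component of $\mathbf{R}^2\setminus |C|$.
Then the sum of the signs of the crossings where $\gamma$ passes over $C$ equals the sum of the signs of the crossings where $\gamma$ passes under $C$.
\end{prop}

\begin{proof}
A crossing is positive when the direction of the upper strand, followed by that of the lower strand, is a positive basis of $\mathbf{R}^2$.
So a crossing of sign $\epsilon$ contributes $\epsilon$ to the algebraic intersection number of the projections of $\gamma$ and $C$ if $\gamma$ is the upper strand, and $-\epsilon$ if it is the lower strand.
By assumption, the projection of $\gamma$ can be closed up by a path disjoint from $|C|$.
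Two closed curves in the plane have algebraic intersection number zero, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{section_main}
We begin with a plane graph $\Gamma_n$, which prescribes the linking numbers of our examples.

Identify the punctured plane with the cylinder $\mathbf{R}\times(\mathbf{R}/8\mathbf{Z})$.
The vertices of $\Gamma_n$ are the points $t_i=(2i+1,4)$ for $0\leq i\leq n$ and the points
\[
a_i=(2i,1),\qquad b'_i=(2i,3),\qquad a'_i=(2i,5),\qquad b_i=(2i,7)
\]
for $1\leq i\leq n$.
The last four points divide the circle $\{2i\}\times(\mathbf{R}/8\mathbf{Z})$ into four edges.
We call this circle the {\it $i$-th square}, and we denote by $e_i$ its edge $a_ib_i$, whose midpoint is $(2i,0)$.
The remaining edges of $\Gamma_n$ are the straight segments
\[
t_{i-1}b_i,\qquad t_{i-1}b'_i,\qquad t_ia_i,\qquad t_ia'_i\qquad (1\leq i\leq n)
\]
in the strip $\mathbf{R}\times[1,7]$.
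The $i$-th square together with these four segments is the {\it $i$-th block}.
It is the complete bipartite graph with parts $\{t_{i-1},a_i,a'_i\}$ and $\{t_i,b_i,b'_i\}$, with the edge $t_{i-1}t_i$ deleted.
The $i$-th and $(i+1)$-st blocks share only the vertex $t_i$, and blocks which are not consecutive are disjoint.
In all, $\Gamma_n$ has $5n+1$ vertices and $8n$ edges.

\begin{defn}\label{type}
A link is {\it of type $n$} if it consists of a component $K$ and one component $C_x$ for each vertex or edge $x$ of $\Gamma_n$, with the following linking numbers.
\begin{enumerate}
\item For $x\neq y$, we have $\lk(C_x,C_y)=1$ if one of $x$ and $y$ is an edge and the other is one of its endpoints. Otherwise $\lk(C_x,C_y)=0$.
\item We have $\lk(K,C_x)=1$ if $x\in\{t_0,\dots,t_n,e_1,\dots,e_n\}$. Otherwise $\lk(K,C_x)=0$.
\end{enumerate}
For such a link, let $M_i$ be the set of the fourteen components belonging to the vertices and edges of the $i$-th block.
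Let $Z_i\subset M_i$ be the set of the eight components belonging to the $i$-th square.
\end{defn}

A link of type $n$ has $13n+2$ components.
It is non-split, since any two components are joined by a chain of components in which consecutive members have linking number one.
Note also that
\begin{equation}\label{one}
\sum_{C\in Z_i}\lk(K,C)=1\qquad (1\leq i\leq n).
\end{equation}

\begin{prop}\label{construction}
There is a link $L_n$ of type $n$ which has a weakly successively almost positive diagram with exactly $n$ negative crossings.
\end{prop}

\begin{proof}
Consider the comb-shaped tree
\[
T=\bigl([1,2n+1]\times\{0\}\bigr)\cup\bigcup_{i=0}^{n}\bigl(\{2i+1\}\times[0,4]\bigr).
\]
Its teeth end at the vertices $t_0,\dots,t_n$, its spine crosses each edge $e_i$ transversely at the midpoint, and it has no other point in common with $\Gamma_n$.

Choose $0<\delta\ll\varepsilon\ll 1$.
For a vertex $v$, let $|C_v|$ be the circle of radius $\varepsilon$ about $v$.
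For an edge $e$, delete from $e$ the points at distance less than $\varepsilon/2$ from its endpoints, and let $|C_e|$ be the boundary of the $\delta$-neighborhood of what remains.
Likewise, delete from $T$ the points at distance less than $\varepsilon/2$ from $t_0,\dots,t_n$, and let $|K|$ be the boundary of the $\delta$-neighborhood of what remains, with its corners rounded.
These are simple closed curves, and all their intersections are the following transverse double points:
\begin{itemize}
\item two points of $|C_e|\cap|C_v|$ for each edge $e$ and each endpoint $v$ of $e$;
\item two points of $|K|\cap|C_{t_i}|$ for $0\leq i\leq n$;
\item four points of $|K|\cap|C_{e_i}|$ for $1\leq i\leq n$.
\end{itemize}
The segment $\alpha=[1,2n+1]\times\{-\delta\}$ is part of $|K|$.
It contains two of the four points of each $|K|\cap|C_{e_i}|$, and no other double point.

Orient the curves arbitrarily.
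At the double points on $\alpha$, let $\alpha$ be the upper strand.
At every other double point, choose the upper strand so that the crossing is positive.
Let $L_n$ be the link with this diagram.
The two crossings of $\alpha$ with $C_{e_i}$ have opposite signs by Proposition~\ref{key}.
Hence there are exactly $n$ negative crossings, and they all lie on the overarc $\alpha$.
For each pair of components in the list above, the signs of their crossings add up to $2$.
Therefore $L_n$ is of type $n$.
\end{proof}

\begin{rem}\label{sharp}
The orientations of the curves $|C_{e_i}|$ can be chosen so that the signs along $\alpha$ read $+,-,-,+,+,-,-,+,\dots$.
The diagram then has $\rho=\lceil n/2\rceil$.
In particular, there is a successively almost positive link of type $2$, so linking numbers give no obstruction for $n=2$.
\end{rem}

From now on, $D$ is an arbitrary diagram of an arbitrary link of type $n$.
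We call a set of components {\it clean} if $D$ has no negative crossing between two distinct members of the set.
By (L1) and (L2), two distinct members $C_x$ and $C_y$ of a clean set have intersecting projections if and only if one of $x$ and $y$ is an edge and the other is one of its endpoints.

The following lemma says that the ring $Z_i$ separates $C_{t_{i-1}}$ from $C_{t_i}$, although no single member of it does.

\begin{lem}\label{ring}
Suppose that $M_i$ is clean.
\begin{enumerate}
\item Every path in $\mathbf{R}^2$ from $|C_{t_{i-1}}|$ to $|C_{t_i}|$ meets $|Z_i|$.
\item For each $C\in Z_i$, the curves $|C_{t_{i-1}}|$ and $|C_{t_i}|$ lie in the same connected component of $\mathbf{R}^2\setminus|C|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\gamma$ be such a path.
For each of the six vertices $v$ of the $i$-th block, choose a point $p_v\in|C_v|$, taking $p_{t_{i-1}}$ and $p_{t_i}$ to be the endpoints of $\gamma$.
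For each edge $uv$ of the block, the set
\[
X_{uv}=|C_u|\cup|C_{uv}|\cup|C_v|
\]
is path-connected, so it contains a path from $p_u$ to $p_v$.
These eight paths, with $\gamma$ in place of the deleted edge $t_{i-1}t_i$, define a continuous map $K_{3,3}\to\mathbf{R}^2$.

If two edges $uv$ and $u'v'$ of the block have no common vertex, then $X_{uv}$ and $X_{u'v'}$ are disjoint, because $M_i$ is clean.
By Theorem~\ref{HT}, the path $\gamma$ therefore meets $X_{uv}$ for some edge $uv$ which contains neither $t_{i-1}$ nor $t_i$.
Such an edge belongs to the $i$-th square, and so $X_{uv}\subset|Z_i|$.

(2) Write $C=C_x$, where $x$ is a vertex or an edge of the $i$-th square.
The square has an edge $ab$ disjoint from $x$, where $a\in\{a_i,a'_i\}$ and $b\in\{b_i,b'_i\}$.
The edge path with consecutive vertices $t_{i-1},b,a,t_i$ is then disjoint from $x$.
Hence the seven components belonging to its vertices and edges are different from $C$ and have linking number zero with $C$.
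The union of their projections is connected, contains $|C_{t_{i-1}}|$ and $|C_{t_i}|$, and is disjoint from $|C|$.
\end{proof}

We apply Lemma~\ref{ring} twice: first to find negative crossings, and then to keep them apart.

\begin{lem}\label{exists}
If $M_i$ is clean, then there is a negative crossing between $K$ and a member of $Z_i$.
\end{lem}

\begin{proof}
Suppose that all crossings between $K$ and the members of $Z_i$ are positive.
By (L1), there are points of $K$ which project to $|C_{t_{i-1}}|$ and to $|C_{t_i}|$.
Choose one point of each kind.
They are distinct and do not project to $|Z_i|$, since $M_i$ is clean, and they divide $K$ into two arcs.

Let $\gamma$ be either of these arcs.
By Lemma~\ref{ring}(1), it crosses some $C\in Z_i$.
By Lemma~\ref{ring}(2), Proposition~\ref{key} applies to $\gamma$ and $C$.
As the crossings between them are positive, $\gamma$ passes under $C$ as many times as it passes over $C$, and hence at least once.

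Thus $K$ passes under members of $Z_i$ at least twice.
This contradicts (L2) and \eqref{one}.
\end{proof}

\begin{lem}\label{apart}
Let $j\geq i+2$, and suppose that $M_i\cup M_{i+1}\cup\dots\cup M_j$ is clean.
Then no negative run on $K$ crosses both a member of $Z_i$ and a member of $Z_j$.
\end{lem}

\begin{proof}
Otherwise, the run contains an arc $\gamma$ whose projection begins on $|Z_i|$ and ends on $|Z_j|$.
Put
\[
X=|M_i|,\qquad Y=|M_{i+2}\cup\dots\cup M_j|.
\]
Both sets are path-connected by (L1).
The set $X$ contains $|C_{t_i}|$ and the initial point of the projection of $\gamma$, while $Y$ contains $|C_{t_{i+1}}|$ and the terminal point.
Moreover, $X$ and $Y$ are disjoint from $|Z_{i+1}|$ by (L2), since the $(i+1)$-st square is disjoint from all other blocks of $\Gamma_n$.

Extend the projection of $\gamma$, inside $X$ and $Y$, to a path from $|C_{t_i}|$ to $|C_{t_{i+1}}|$.
By Lemma~\ref{ring}(1) for $M_{i+1}$, this path meets $|Z_{i+1}|$.
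Hence $\gamma$ crosses some $C\in Z_{i+1}$.
By Lemma~\ref{ring}(2), the sets $X$ and $Y$ lie in the same connected component of $\mathbf{R}^2\setminus|C|$, so Proposition~\ref{key} applies to $\gamma$ and $C$.
However, $\gamma$ never passes under $C$, and it passes over $C$ at least once and only at negative crossings.
This is a contradiction.
\end{proof}

Combining Lemmas~\ref{exists} and \ref{apart}, we obtain bounds which hold for all diagrams.

\begin{thm}\label{main2}
Let $D$ be a diagram of a link of type $n$.
\begin{enumerate}
\item The diagram $D$ has at least $n$ negative crossings.
\item We have $n\leq 2\rho(D)+\frac{1}{2}\rho(D)^2$, that is, $\rho(D)\geq\sqrt{2n+4}-2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{exists}, for each $i$ there is a negative crossing either between two distinct members of $M_i$, or between $K$ and a member of $Z_i$.
For $i\neq j$, the sets $M_i$ and $M_j$ share at most one member, and $Z_i$ and $Z_j$ share none.
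So these $n$ crossings are distinct.

(2) Choose $\rho(D)$ negative runs which together pass through all negative crossings.
Suppose that $r_0$ of them lie on $K$ and $r_1$ lie on other components.
Call an index $i\in\{1,\dots,n\}$ {\it marked} if one of the chosen runs lies on a member of $M_i$.
Each of the $r_1$ runs marks one index or two consecutive indices.
Hence at most $2r_1$ indices are marked, and the unmarked indices form at most $r_1+1$ intervals of consecutive integers.

Let $I$ be one of these intervals, and put $M_I=\bigcup_{i\in I}M_i$.
The upper strand of every negative crossing lies on a chosen run, so it does not belong to a member of $M_I$.
In particular, $M_I$ is clean.
For each $i\in I$, Lemma~\ref{exists} gives a negative crossing between $K$ and a member of $Z_i$.
Its upper strand must belong to $K$, so one of the $r_0$ runs on $K$ passes through it.
By Lemma~\ref{apart}, one run can serve in this way for at most two indices in $I$.
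Therefore $I$ has at most $2r_0$ elements.

Counting all indices and using $r_0+r_1=\rho(D)$, we get
\[
n\leq 2r_1+2r_0(r_1+1)=2\rho(D)+2r_0r_1\leq 2\rho(D)+\tfrac{1}{2}\rho(D)^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L_n$ be the link of Proposition~\ref{construction}.
It is non-split, has $13n+2$ components, and has a weakly successively almost positive diagram with $n$ negative crossings.
By Theorem~\ref{main2}(1), it is $n$-almost positive.
If it has a successively almost positive diagram $D$, then $\rho(D)\leq 1$, and Theorem~\ref{main2}(2) gives $n\leq 5/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Concordance and link-homotopy preserve linking numbers.
Hence every link $L$ which is concordant or link-homotopic to $L_n$ is of type $n$.
If $n>2r+r^2/2$, then $\rho(L)>r$ by Theorem~\ref{main2}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
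Again such a link is of type $n$, and Theorem~\ref{main2}(1) applies to each of its diagrams.
\end{proof}

\begin{rem}
A diagram with at most one negative crossing is successively almost positive, and $L_3$ shows that three negative crossings on an overarc are enough to leave this class of links.
We do not know whether two are enough.
By Remark~\ref{sharp}, the linking numbers of $L_2$ cannot decide this.
\end{rem}

\end{document}
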